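\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Which kicked Ising chains have local conservation laws?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Ising chain driven by any periodic sequence of transverse kicks is known to be integrable. We prove a converse for arbitrary uniform kicks: if the Ising axes, seen in the frame rotating with the kicks, are not coplanar, and none of their dihedral angles is right, then there is no local conservation law of any order. The condition on right angles cannot be dropped in general. It can be dropped for one kick per period, which settles the {\em kicked Ising model} for all values of its parameters. For coplanar axes, away from the self-dual point, all local conservation laws are fermion bilinears. In imaginary time the method shows that the square-lattice Ising model in a magnetic field has no local conservation law.
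\end{abstract}
\maketitle

\noindent
A quantum spin chain is usually called integrable if it has infinitely many independent local conservation laws. Prosen \cite{P98} found an infinite-dimensional family of such chains, autonomous or driven. It is generated by a dynamical Lie algebra $\mathfrak S$, which is Onsager's algebra \cite{O44} extended by currents (see also \cite{GP17}). His main example, the kicked Ising (KI) model, becomes a standard model of many-body chaos once the field is tilted \cite{P02}. The construction does not tell whether the conservation laws it produces are all that exist, or whether any survive outside $\mathfrak S$. For Hamiltonians such questions can now be decided by Shiraishi's method of following the longest terms \cite{S19}, in particular for the mixed-field Ising chain \cite{C24} and for symmetric nearest-neighbour spin-$\frac12$ chains \cite{SCS}. Much less is known in discrete time, where one step transforms all factors of a long product at once. Clifford automata can be treated algebraically \cite{G10}, and for dual-unitary circuits the question reduces to the existence of solitons \cite{BKP20,HMP}. Recently De Roeck, Hannani and Mehta \cite{DHM} proved that if one member of an analytic family of circuits has no local conservation law, then almost every member has none. Their example is a Clifford point of the KI model. The exceptional null set is left undetermined.

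This Letter determines that set for the KI model. For drives with any number of kicks per period it does so outside explicit hypersurfaces, and it proves that the known conservation laws of the transverse KI model are complete unless the model is self-dual. The longest terms of a conservation law turn out to define a $\mathbb Z_2$ symmetry of an open chain that moves along the light cone. A single correlation function across this chain can be computed exactly, and it violates the symmetry.
\\\\
We write $X_j,Y_j,Z_j$ for the Pauli matrices on the infinite chain. A {\em string} is a nonempty product of Pauli matrices on finitely many distinct sites. Its {\em hull} is the shortest interval containing these sites, and its {\em length} is the number of sites in the hull. An {\em observable} $Q$ is a formal sum of strings of bounded length with arbitrary complex coefficients; translation invariance is not assumed. Its {\em order} $r(Q)$ is the largest length that occurs. The strings $Z$ and $AZ\cdots ZB$ with $A,B\in\{X,Y\}$ are the Jordan--Wigner fermion {\em bilinears}. With $[P]$ the sum of all translates of $P$, the algebra $\mathfrak S$ is spanned, up to constants, by $U_0=-[Z]$ and, for $l\ge1$,
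\begin{align*}
U_l&=[XZ^{l-1}X], & U_{-l}&=[YZ^{l-1}Y],\\
V_l&=[XZ^{l-1}Y], & V_{-l}&=-[YZ^{l-1}X].
\end{align*}

A drive of period $p$ acts by $Q(t+1)=R_tD_tQ(t)$, with {\em pulses} $D_t$ and {\em kicks} $R_t$,
\begin{equation}
\begin{split}
D_t&=\Ad\exp\bigl(-iJ_t[XX]-\tfrac i2\phi_t[X]\bigr),\\
R_t&=\Ad\exp\bigl(-\tfrac i2\theta_t[Z]\bigr).
\end{split}
\label{eq:drive}
\end{equation}
Here $(\Ad G)Q=GQG^{-1}$, and the parameters are real and $p$-periodic. Thus $R_tX=\cos\theta_tX+\sin\theta_tY$, and the field in $D_t$ turns $Y$ into $\cos\phi_tY+\sin\phi_tZ$. Using Euler angles, {\em every} periodic sequence of Ising pulses and uniform rotations takes this form, up to a global change of basis. We put $s_t=\sin2J_t$, $c_t=\cos2J_t$, and assume
\begin{equation}
s_t\neq0,\qquad \sin\theta_t\neq0\qquad\text{for all }t.
\label{eq:red}
\end{equation}
This costs no generality. If (\ref{eq:red}) fails and $p>1$, two rotations or two Ising pulses merge and $p$ decreases. If it fails for $p=1$, the spins are uncoupled or $[XX]$ is conserved.

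In the frame that follows the rotations, the pulses couple spins along axes $\vec n_t$. The angle $\phi_t$ is, modulo $\pi$ and up to sign, the dihedral angle between the planes $(\vec n_{t-1},\vec n_t)$ and $(\vec n_t,\vec n_{t+1})$. We call the drive {\em planar} if $\sin\phi_t=0$ for all $t$. A planar propagator lies in the group generated by $\mathfrak S$, possibly times the flip $\prod_jX_j$. It conserves infinitely many of the currents $C_k=V_{k+1}+V_{-k-1}$ of Ref.~\cite{P98}, at least those with odd $k$. We call the drive {\em self-dual} if $|s_t\sin\theta_t|=1$ for all $t$. Our results are the following.

(A) {\em Let the drive be non-planar, and suppose that}
\begin{itemize}
\item[(i)] {\em $\cos\phi_t\neq0$ for all $t$, or}
\item[(ii)] {\em $J_t=\tau j_t$ with $j_t>0$, and $\tau$ lies outside a countable set depending on the $j_t,\theta_t,\phi_t$, or}
\item[(iii)] {\em $p=1$.}
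\end{itemize}
{\em Then for every observable $Q\neq0$ the difference $r(Q(t))-2t$ is eventually constant. In particular, no power of the propagator has a local conservation law or a local eigenoperator.}

(B) {\em Let the drive be planar and not self-dual. Then every observable whose order stays bounded is a sum of bilinears. In particular, all translation-invariant local conservation laws lie in $\mathfrak S$. For $p=1$ and $\phi=0$ they are spanned by the charges and currents of Ref.~\cite{P98}.}

(C) {\em The conclusion of {\rm(A)} also holds for conjugation by the transfer matrix
\begin{equation}
\mathcal T=e^{K^*[Z]}\,e^{K[XX]+H[X]}
\label{eq:tm}
\end{equation}
of the square-lattice Ising model, for all real $K\neq0$, $K^*>0$ and $H\neq0$.}

These statements also apply to conservation laws of order $r\le L/2-2p$ on a ring of $L$ sites. Indeed, strings of length at most $L/2$ lift uniquely to $L$-periodic sums on the line, so the conservation equation lifts too.
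\\\\
{\em Longest terms of a conservation law:}
For a string let $m$ be its length minus the number of its ends that carry $X$, where a one-site string has two ends. Let $m(Q)$ be the maximum over the strings in $Q$, so that $r-2\le m\le r$. A kick preserves hulls, and hence $r$.

A pulse preserves $m$. The only strings with $m<1$ are $X$ and $XX$, and they are fixed. Any other string has a {\em core} $I$ of $m$ sites, obtained from the hull by deleting the ends that carry $X$. Number the sites of $I$ by $1,\dots,m$, and let $\xi,\eta$ be the matrices $X$ on its left and right neighbours. The strings with core $I$ are the products $\xi^\alpha\eta^\beta w$, with $\alpha,\beta\in\{0,1\}$ and $w$ a product of Pauli or unit matrices on $I$. The only constraint is that $w$ has $Y$ or $Z$ at site $1$ if $\alpha=0$, and at site $m$ if $\beta=0$. Put $e_j=\frac12\ad X_j$, so that $eY=iZ$, $eZ=-iY$ and $eX=e1=0$. On these strings
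\begin{equation}
\begin{gathered}
D=e^{-2iJ\xi e_1}\,e^{-2iJ\eta e_m}\,D^I,\\
e^{-2iJ\xi e_1}=1-(1-c)e_1^2-is\,\xi e_1,
\end{gathered}
\label{eq:pulse}
\end{equation}
where $D^I$ is the pulse of the open chain $I$ and commutes with $e_1,e_m$. The factor $\xi$ is created or removed only next to $Y$ or $Z$, and likewise $\eta$. Hence $D$ preserves cores.

Write $Q'(t)=D_tQ(t)$. Suppose that $m=r$ for $Q(t)$. Then some core of $r$ sites carries a component $w\ne0$ without $\xi$ or $\eta$. Its image contains $-s^2\xi\eta\,e_1e_mD^Iw\neq0$, so the order grows by two, and $m=r-2$ for $Q'(t)$. Suppose next that $m=r-2$ for $Q'(t)$. Its longest terms have the form $X\otimes w\otimes X$, and the kick produces $\sin^2\theta\;Y\otimes Rw\otimes Y$ (or $\sin\theta\,Y$ from $X$, if $r=1$). So $m=r$ for $Q(t+1)$. Once either situation occurs, the order therefore grows by two in every later step.

If neither ever occurs, then
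$$r(Q(t+1))=r(Q'(t))\le m(Q(t))+1\le r(Q(t)).$$
From some time on, both $Q(t)$ and $Q'(t)$ then have a fixed order $r=n+2$ and $m=n+1$. Here $n\ge0$, because $r=1$ forces $m=\pm1$.

At such times consider the component of $Q(t)$ with hull $[x,x+n+1]$. Each of its terms has $X$ at one end at least. The same holds for $Q'(t-1)$, so the component can also be written with $\tilde X=R_{t-1}X$ at one end of each term. Expanding both end spins in the basis $X,\tilde X,Z$, we find that it equals
\begin{equation}
\bigl(X\otimes a_{t,x}\otimes\tilde X+\tilde X\otimes b_{t,x}\otimes X\bigr)/\sin\theta_{t-1},
\label{eq:top}
\end{equation}
where $a_{t,x}$ and $b_{t,x}$ act on $n$ sites.

Now take the core $I=[x+1,x+n+1]$. The corresponding components of $Q(t)$ and $Q'(t)$ are $\xi u+\eta v+w$ and $\xi u'+\eta v'+w'$, since a term with $\xi\eta$ would be too long. From (\ref{eq:top}) and $Q'(t)=R_t^{-1}Q(t+1)$ we read off
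$$u=a_{t,x}\otimes Y,\qquad v'=-Y\otimes R_t^{-1}a_{t+1,x+1}.$$
By (\ref{eq:pulse}),
$$e^{2iJ\xi e_1}(\xi u'+\eta v'+w')=e^{-2iJ\eta e_m}D^I(\xi u+\eta v+w).$$
The coefficient of $\xi\eta$ gives $e_1v'=-D^Ie_mu$. For $a_t=a_{t,x+t}$ this reads
\begin{equation}
E_t(a_t\otimes Z)=Z\otimes a_{t+1},\qquad E_t=(1\otimes R_t)D_t^I .
\label{eq:ribbon}
\end{equation}
The map $E_t$ is one step of an open chain of $n+1$ spins, with the kick omitted on the first spin. We call a nonzero solution of (\ref{eq:ribbon}), defined for all large $t$, a {\em ribbon of width $n$}. Some $a_{t,x}$ or $b_{t,x}$ is nonzero, and reflecting the chain exchanges the two. We have shown that {\em either $r(Q(t))-2t$ is eventually constant, or $r(Q(t))$ settles at a value $r$ and there is a ribbon of width $r-2$.} Only (\ref{eq:red}) was used, so this holds for complex parameters too.
\\\\
{\em Absence of conservation laws in the general non-planar case:}
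To prove (A) we must exclude ribbons. Let $a_t$ and $\tilde a_t$ be ribbons of width $n$. Since $E_t$ is a $*$-automorphism and $Z^2=1$, the product $g_t=a_t^\dagger\tilde a_t$ satisfies
\begin{equation}
E_t(g_t\otimes1)=1\otimes g_{t+1}.
\label{eq:soliton}
\end{equation}
The right side commutes with $X_1$, which $E_t$ fixes. So $g_t\otimes1$ commutes with $X$ at both ends of the open chain, and the two missing bonds would act on it trivially. Thus (\ref{eq:soliton}) is the true evolution on the infinite chain: $g_t$ moves one site per step, like the solitons of Refs.~\cite{BKP20,HMP}. If its traceless part is nonzero, that part is an observable whose order never exceeds $n$, and it yields a ribbon of width at most $n-2$.

Assume now that ribbons exist, and let $n$ be their {\em minimal} width. Then every product $a_t^\dagger\tilde a_t$ is a constant scalar, and we may take $a_t$ unitary. Choose the origin of time so that the ribbon exists for $t\ge0$ and $\sin\phi_0\neq0$. Let $E_t$ act on the moving window $[t+1,t+n+1]$, and put $\mathcal E=E_{N-1}\cdots E_0$. Then
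$$\mathcal E(a_0\otimes Z^{\otimes N})=Z^{\otimes N}\otimes a_N .$$
Let $A$ be a string on the incoming sites $n+1,\dots,n+N$, and $B$ a string on the outgoing sites $1,\dots,N$. Their {\em parity} is the number of factors $X,Y$ modulo two. Conjugating under the trace with the unitary $Z^{\otimes N}\otimes a_N$ gives the selection rule
\begin{equation}
\tr\bigl(B\,\mathcal E(A)\bigr)=0\quad\text{if $A,B$ have opposite parity.}
\label{eq:rule}
\end{equation}

(i) We evaluate one such correlator along the left-moving light ray, where, as in Ref.~\cite{BKP19}, the computation closes. Put $\nu=\lfloor n/2\rfloor$ and $A=Y_{n+1}$. For even $n$ take $B=Z_{\nu+1}$ and $N=\nu+1$. For odd $n$ take $B=X_{\nu+1}X_{\nu+2}$ and $N=\nu+2$. If $n=0$ the normalized trace is $\sin\phi_0\ne0$, so we may assume $n\ge1$ in all cases of (A).

We measure the ends of a string with hull $[j,j']$ in half sites. Let $\ell=2j+1$ if the first factor is $X$, and $\ell=2j$ otherwise. Let $\rho=2j'$ if the last factor is $X$, and $\rho=2j'+1$ otherwise. A kick changes $\ell$ or $\rho$ only within a pair $\{2k,2k+1\}$. By (\ref{eq:pulse}) a pulse does so only within a pair $\{2k-1,2k\}$, also when some bonds are missing.

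Expand the correlator in paths of strings. A path must lead from $(\ell,\rho)=(2n+2,2n+3)$ to $(n+2,n+3)$ in the first $n+1$ layers $D_0,R_0,D_1,\dots$, because the remaining layers fix $B$. By the pairing, $\rho$ cannot decrease in the first of these layers, and $\ell$ cannot decrease to $n+2$ in the last. Each must therefore decrease in all the other $n$ layers. After $k$ layers, $1\le k\le n$, we have $(\ell,\rho)=(2n+2-k,2n+4-k)$. The string occupies two adjacent sites, and since kicks fix $Z$, it is $XY$ for odd $k$ and $YX$ for even $k$.

So only one path contributes. By (\ref{eq:pulse}) its amplitudes are
\begin{align*}
Y\to XY&:\ -s_0\sin\phi_0 &&\text{(first pulse)},\\
XY\to YX&:\ -\sin^2\theta_t &&\text{(kick)},\\
1YX\to XY1&:\ -s_t^2\cos\phi_t &&\text{(pulse)},\\
YX\to Z1&:\ s_\nu\cos\phi_\nu &&\text{(last layer, $n$ even)},\\
XY\to XX&:\ -\sin\theta_\nu &&\text{(last layer, $n$ odd)}.
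\end{align*}
As $A$ is odd and $B$ is even, (\ref{eq:rule}) and (\ref{eq:red}) give
\begin{equation}
\sin\phi_0\,\cos\phi_1\cos\phi_2\cdots\cos\phi_\nu=0 .
\end{equation}
This contradiction proves case (i).

(ii) Fix $n\ge1$ and $N=n+2$. The correlators in (\ref{eq:rule}) are entire functions of $\tau$. As in Ref.~\cite{DHM}, it suffices to show that one of them is not identically zero, and then to take the union of the zero sets over $n$. Suppose that they all vanish identically.

The spins $q=n+1$ and $q+1$ are both incoming and outgoing, and they are coupled in the steps $1,\dots,n$. To first order,
$$\mathcal E=\mathcal E_0\Bigl(1-i\tau\ad\sum_jH_j\Bigr),$$
where $\mathcal E_0$ is a product of one-site rotations and $H_j$ is a sum of two-site strings on the bond $(j,j+1)$. At order zero, (\ref{eq:rule}) says that $\mathcal E_0$ maps $Z_q$ and $Z_{q+1}$ to themselves up to sign. At first order take $A$ on site $q$ and $B$ with hull $[q,q+1]$. Only $H_q$ contributes, and (\ref{eq:rule}) says that its odd part commutes with all operators on site $q$. That part therefore vanishes, and $H_q$ commutes with $Z_qZ_{q+1}$.

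Transport this relation, using the one-site rotations, to the moment just before step $1$. From then on the two spins are rotated alike for as long as they are coupled. Hence $H_q$ has the coefficient matrix $\mathsf M=\sum_{t=1}^nj_t\,\vec n_t\vec n_t^{\,T}$, with unit vectors $\vec n_t$ and $\vec n_1=\hat x$. The operators $Z_q$ and $Z_{q+1}$ now act as half turns $O$ and $O'$. Their axes are perpendicular to $R_0\hat x$ and enclose the angle $\phi_0$, so $O'O$ is a rotation by $\pm2\phi_0$ about $R_0\hat x$. The relation reads $O\mathsf MO'=\mathsf M$, and its trace gives
$$0=\tr\mathsf M(1-O'O)=2\sin^2\!\phi_0\sum_{t=1}^nj_t\,|\vec n_t\times R_0\hat x|^2 .$$
The first term of the sum is $j_1\sin^2\theta_0>0$ and the others are nonnegative. This proves case (ii).

For example, $\theta_t=\phi_t=\pi/2$ permutes the three axes cyclically. For $p=3$ the propagator is then the Trotter product $e^{-iJ_2[YY]}e^{-iJ_1[ZZ]}e^{-iJ_0[XX]}$ of the XYZ chain. With integer $j_t$ the correlators are Laurent polynomials in $e^{2i\tau}$ with algebraic coefficients. By the Hermite--Lindemann theorem, $e^{2i\tau}$ is transcendental for rational $\tau\ne0$. So this product has no local conservation law for any positive rational $J_0,J_1,J_2$.

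Some hypothesis in (A) is necessary. Take $p=5$, $J_t=\pi/4$, $\theta_t=\pi/2$, $\phi_0=\dots=\phi_3=\pi/2$ and $\phi_4=0$. Up to signs, a pulse multiplies the neighbours of each $Y$ or $Z$ by $X$ and, if $\phi=\pi/2$, exchanges $Y$ and $Z$. A kick exchanges $X$ and $Y$. Hence
\begin{gather*}
XZXZZY\to XYZXXY\to XZ11ZY\\
\to XYYZXY\to XZZYZY\to\pm XZXZZY,
\end{gather*}
with a shift by one site in each step. The uniform or the staggered sum of the translates of this string is conserved, although the drive is not planar.
\\\\
{\em One kick per period, kicked Ising model:}
Let $p=1$. The initial values $a_0$ of ribbons of width $n$ form, together with zero, a finite-dimensional space, which $a_0\mapsto a_1$ maps injectively into itself. So there is a solution of $E(a\otimes Z)=\mu\,Z\otimes a$ with $a\ne0$ and $\mu\neq0$.

Let $\ket{x}$, $x=\pm1$, be eigenvectors of $X$ with $Z\ket x=\ket{-x}$, and put $\mathsf u=e^{-i\theta Z/2}$. Write $E=\Ad\Omega$ with $\Omega=(1\otimes\mathsf u^{\otimes n})G$, where $G$ is the diagonal matrix of the open pulse. The operators $M(y,x)=(\bra y\otimes1)\,\Omega\,(1\otimes\ket x)$ act on $n$ spins by
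\begin{equation}
M(y,x)\ket{z_1\dots z_n}=\delta_{y,z_1}G(z,x)\,\mathsf u^{\otimes n}\ket{z_2\dots z_nx},
\label{eq:M}
\end{equation}
and the equation for $a$ becomes
\begin{equation}
M(-y,-x)\,a=\mu\,a\,M(y,x).
\label{eq:inter}
\end{equation}
If $a$ is invertible, the $2^N\times2^N$ matrix $\Gamma(y,x)=\tr M(y_N,x_N)\cdots M(y_1,x_1)$ therefore obeys
\begin{equation}
\Gamma(-y,-x)=\mu^N\Gamma(y,x).
\label{eq:flip}
\end{equation}
We compute $\Gamma$ by exchanging space and time, in the manner of Ref.~\cite{A16}. Grouping the intermediate spins in (\ref{eq:M}) by their position in the window gives
\begin{equation}
\begin{gathered}
\Gamma=F(WF)^n,\qquad F(y,x)=\delta_{y,x}\prod_{t=1}^Ne^{-i\phi x_t/2},\\
W(y,x)=\prod_{t=1}^Ne^{-iJy_tx_t}\bra{y_{t+1}}\mathsf u\ket{x_t},
\end{gathered}
\label{eq:gamma}
\end{equation}
with $y_{N+1}=y_1$.

For case (iii) it remains to treat $\cos\phi=0$, with $n\geq1$ minimal. Then $a$ may be taken unitary. Also $a^\dagger$ defines a ribbon, so $\mu^{2t}a^2$ is a constant scalar and $\mu^2=1$. For $N=2$, (\ref{eq:flip}) thus says that $\Gamma$ commutes with the flip $x\to-x$. Since $W$ commutes with the flip, so does $W\Gamma=T^{n+1}$, where $T=WF$. Consider the vectors
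\begin{gather*}
f_1=\ket{++}+\ket{--},\qquad f_3=\ket{+-}+\ket{-+},\\
f_2=\sin\phi\,(\ket{++}-\ket{--}).
\end{gather*}
With $\delta=c-is\cos\theta$ and $d=c\cos\theta+is\neq0$, Eq.~(\ref{eq:gamma}) gives
\begin{gather*}
Tf_1=-i\delta f_2,\qquad Tf_2=-i\bar df_1-\sin\theta\,f_3,\\
Tf_3=-i\sin\theta\,f_1+df_3 .
\end{gather*}
The only vectors in their span that are odd under the flip are the multiples of $f_2$.

If $\delta=0$, the $f_3$ component of $\Gamma f_2$ is $-d^{\,n-1}\sin\theta\neq0$, which contradicts (\ref{eq:flip}). Let $\delta\neq0$ and $\kappa=s\sin\theta$, so that $|\delta|^2=1-\kappa^2$. On the span of the $f_j$ the characteristic polynomial of $T$ is
$$\lambda^3-d\,\lambda^2+\bar d\delta\,\lambda-\delta(1+\kappa^2).$$
Now $f_2$ is an eigenvector of $T^{n+1}$, and $T^{-1}f_2,f_2,Tf_2$ form a basis. Hence $T^{n+1}$ is a scalar on this space, and the three roots have a common modulus $\varrho$. This requires $|\bar d\delta|=\varrho|d|$ and $|\delta|(1+\kappa^2)=\varrho^3$. It follows that $1-\kappa^2=\varrho^2=1+\kappa^2$, contrary to (\ref{eq:red}). The proof of (A) is complete.

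The KI model is usually written with the propagator $e^{-i(h_x[X]+h_z[Z])}e^{-iJ[XX]}$. With $h=(h_x^2+h_z^2)^{1/2}$, its Euler angles satisfy $e^{-i\phi/2}\cos\frac\theta2=\cos h-i(h_x/h)\sin h$. Including the degenerate cases, we conclude that {\em the KI model has a local conservation law if and only if}
\begin{equation}
h_x\,h_z\,\sin2J\,\sin2h=0 .
\end{equation}
The branch $\cos h=0$ corresponds to $\phi=\pi$, the imaginary field of Lee and Yang \cite{LY}.
\\\\
{\em Planar case and completeness of the known charges:}
We first show that, unless the drive is self-dual, (\ref{eq:soliton}) has no nonzero traceless solution for all large $t$. Otherwise one period, followed by a shift back by $p$ sites, acts isometrically in the Hilbert--Schmidt norm on the finite-dimensional space of initial values. Take an eigenvector. Its largest $\rho$ increases by $2p$ in $2p$ layers, hence by one in each layer. The norm of the part with largest $\rho$ is thereby multiplied by $|s_t|$ in a pulse and by $|\sin\theta_t|$ in a kick. The eigenvalue is unimodular, so $\prod_t|s_t\sin\theta_t|=1$ and the drive is self-dual.

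For a planar drive, $\pm Z^{\otimes n}$ with suitable signs is a ribbon of any width $n$. Its product with another ribbon of that width solves (\ref{eq:soliton}), so under the hypothesis of (B) it is a scalar. Thus every ribbon is a multiple of $Z^{\otimes n}$. By (\ref{eq:top}) and its mirror image, the longest strings of any nonzero observable of bounded order are eventually bilinears.

Planar steps and their inverses preserve the span of the bilinears. Being orthogonal in the basis of strings, they also preserve the span of all other strings. If $Q(t)$ has bounded order, its non-bilinear part is therefore itself an evolving observable of bounded order. It contains no bilinear, so it vanishes.

Finally let $p=1$ and $\phi=0$. In our conventions the charges $Q_k$, $k\ge0$, of Ref.~\cite{P98} arise from
$$\cot\theta\;U_1-\cot2J\;U_0+\tfrac12(V_1-V_{-1})$$
by the substitution $U_l\to U_{l+k}+U_{l-k}$, $V_l\to V_{l+k}+V_{l-k}$, in which $V_0$ cancels. (The pulse reverses the sign of the last term, the kick restores it, and the substitution commutes with $\ad U_0$ and $\ad U_1$.) A nonzero translation-invariant conservation law has order $n+2\geq2$, and its longest terms (\ref{eq:top}) are fixed by two numbers. Both $Q_n$ and $C_n$ have this order, and their longest terms are linearly independent. Subtracting a combination of them lowers the order, and induction proves (B).

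The self-dual point is a true exception. There $YX$ is a soliton \cite{G10}, and $[YXYX]$ is a conservation law outside $\mathfrak S$.
\\\\
{\em Imaginary time, square-lattice Ising model in a field:}
Level statistics have long suggested that this model is not integrable \cite{MA}. Recent work obstructs a closed form for its free energy \cite{LT} and excludes local charges on the cubic lattice \cite{I3}. Conjugation by (\ref{eq:tm}) is the drive (\ref{eq:drive}) with $p=1$, $J=iK$, $\theta=2iK^*$ and $\phi=2iH$. Condition (\ref{eq:red}) holds, so for (C) we must again exclude a solution of $E(a\otimes Z)=\mu Z\otimes a$. For $n=0$ there is none, since $\sin\phi\neq0$. For $n\ge1$ unitarity is no longer available, and we prove invertibility of $a$ differently.

By (\ref{eq:M}),
$$\Lambda:=\sum_ye^{-Hy}M(y,y)=\Pi\,\mathcal T_n,$$
where $\mathcal T_n$ is the transfer matrix of a ring of $n$ spins and $\Pi$ is the cyclic shift. These commute, so $\Lambda^n=\mathcal T_n^n$. As a product of two positive definite matrices, $\mathcal T_n$ is diagonalizable with positive eigenvalues. Hence $\mathcal T_n^{-1}$ is a polynomial in $\mathcal T_n^n$, and $\Pi$ belongs to the algebra generated by the $M(y,x)$.

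Again by (\ref{eq:M}), $\Lambda^{-1}M(y,x)$ is $\ket x\bra y$ on the first spin times an invertible diagonal matrix, which can be taken scalar if $x=y$. Conjugating by powers of $\Pi$, we obtain all diagonal matrices and then all spin flips. The $M(y,x)$ thus generate the full matrix algebra. By (\ref{eq:inter}) they preserve $\ker a$, so $a$ is invertible and (\ref{eq:flip}) holds.

Take $N=1$ and, by symmetry, $H>0$. Then $F={\rm diag}(e^H,e^{-H})$, and $W$ is symmetric with positive entries and $W_{++}=W_{--}$. Since $\Gamma_{+-}=\Gamma_{-+}>0$, (\ref{eq:flip}) gives $\mu=1$ and $\Gamma_{++}=\Gamma_{--}$. Write $\Gamma=F^{1/2}S^nF^{1/2}$ with $S=F^{1/2}WF^{1/2}$. The eigenvalues of $S$ satisfy $\lambda_+>|\lambda_-|$, so
$$(S^n)_{++}-(S^n)_{--}=\frac{\lambda_+^n-\lambda_-^n}{\lambda_+-\lambda_-}\,(S_{++}-S_{--})>0 .$$
Hence $\Gamma_{++}>\Gamma_{--}$. This contradiction proves (C).
\\\\
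To summarize, the sufficient condition for integrability found in Ref.~\cite{P98} is, up to a global spin flip, also necessary for uniformly kicked Ising chains with no right dihedral angle, and for the KI model at every nondegenerate parameter value. Outside this class not even one local conservation law survives, and every observable eventually spreads at the maximal speed. Inside it, and away from self-duality, $\mathfrak S$ contains all translation-invariant local conservation laws. Two problems remain open. We have not classified the exceptional multi-kick drives with a right dihedral angle, of which the five-step drive above is one. Our proofs also need a longest term, so they say nothing about quasi-local charges.

\end{document}
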